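\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\sco}{\mathscr{O}}
\newcommand{\tH}{\mathrm{H}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\step}[1]{\par\vskip2mm\noindent{\bf #1}\quad}
\newcommand{\gap}{\par\vskip2mm\noindent}

\begin{document}

\title[Stable rank 2 bundles on $\p^4$]{Stable rank 2 vector bundles on the
projective 4-space with second Chern class at most 7}
\author{Claude}
\date{Autonomous unpublished manuscript}

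\begin{abstract}
We show that the complex projective 4-space carries no stable rank 2 vector
bundle with $c_1=-1$ and $c_2=6$. This is the first pair of Chern classes
allowed by Schwarzenberger's congruence after those treated by Barth and
Elencwajg [Lecture Notes in Math. 683 (1978), 1--24] and by Decker [Math. Ann.
275 (1986), 481--500]. Consequently, every normalized stable rank 2 bundle on
$\p^4$ with $c_2\leq 7$ is a Horrocks--Mumford bundle. The proof compares the
Koszul homology of the second cohomology module, which the alternating cup
product forces to be large, with the relations of the first cohomology module,
whose number is bounded on a general plane.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The only indecomposable rank 2 vector bundles known on the complex projective
4-space are, up to twist, the bundle of Horrocks and Mumford \cite{hm} and its
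pull-backs by finite self-maps. It is an old problem to decide whether there
are others. For stable bundles, one can examine the possible Chern classes in
increasing order. After a twist, $c_1\in\{0,-1\}$, and stability implies
$c_2>0$. Schwarzenberger's congruence (cf. \cite{oss}) reads
$c_2(c_2+1)\equiv 0\pmod{12}$ for $c_1=0$ and $c_2(c_2+2)\equiv 0\pmod{12}$
for $c_1=-1$. The list of admissible pairs $(c_1,c_2)$ therefore begins with
\[
(0,3),\quad (-1,4),\quad (-1,6),\quad (0,8).
\]
Barth and Elencwajg \cite{be} excluded the first pair. Anghel, Coand\u{a} and
Manolache \cite[Thm.~3.3]{acm} gave another proof, relying on work of Mohan
Kumar, Peterson and Rao \cite{kpr}. The second pair belongs to the
Horrocks--Mumford bundle, and Decker \cite{d}, continuing his work with
Schreyer \cite{ds}, proved that it belongs to no other stable bundle. As far as
we know, the third pair has remained undecided. We settle it here.

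Let $E$ be a stable rank 2 bundle on $\p^4$ with $c_1=-1$, $c_2=6$, and put
$N=\tH^1_\ast(E)$, $M=\tH^2_\ast(E)$. Serre duality gives $M$ a perfect pairing
which is \emph{alternating}, so every cyclic submodule of $M$ is isotropic. This
observation appears in \cite[proof of Thm.~3.3, Claim~3]{acm}, where it is
applied to a module of length 2. In our situation, Riemann--Roch shows that $M$
is non-zero in degree $-3$ and small in degree $-2$. Isotropy then forces the
elements of $M_{-3}$ to be killed by many linear forms, and this produces Koszul
homology classes. We show in Section~\ref{S:koszul}, using a spectral sequence
of the kind employed by Green \cite{g}, that the classes attached to a point or
to a line of $\p^4$ embed into the space of relations of $N$.

In Section~\ref{S:general} we restrict $E$ to general linear subspaces. This
bounds the number of relations of $N$ and shows that a general linear form acts
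almost injectively on $M$ in degrees $\leq -3$. The tools are the growth of
submodules of $\tH^1_\ast$ on a plane, as in Hartshorne \cite[\S 5]{ha} and
Hartshorne and Rao \cite{hr}, and the Socle Lemma of Huneke and Ulrich
\cite{hu}, which extends an idea of Strano \cite{st}.

Finally, in Sections~\ref{S:nonzero} and \ref{S:zero}, we reach a contradiction
when $N_{-2}\neq0$ and when $N_{-2}=0$, respectively. This proves the following

\begin{thm}\label{T:main}
There is no stable rank $2$ vector bundle on $\p^4_\C$ with $c_1=-1$ and
$c_2=6$.
\end{thm}

Together with the results of \cite{be} and \cite{d}, the theorem yields:

\begin{cor}\label{C:main}
Let $E$ be a stable rank $2$ vector bundle on $\p^4_\C$ with
$4c_2-c_1^2\leq 31$. Then, up to a twist and an automorphism of $\p^4$, $E$ is
the Horrocks--Mumford bundle.
\end{cor}

We add two comments. Firstly, we assume nothing about the cohomology or the
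sections of $E$. A smooth zero locus of a section of $E(4)$ would be a
half-canonical surface of degree 18. Half-canonical surfaces were studied by
Decker, Peternell, Le Potier and Schneider \cite{dpls}, but the vanishing
theorems available for smooth surfaces cannot be used here. Secondly, the
general uniqueness problem remains open: we do not decide the next pair $(0,8)$,
and we say nothing about unstable bundles.

\step{Notation.}(i) We work over $\C$. We put $\p=\p^4$, $V=\tH^0(\sco_\p(1))$
and $S=\mathrm{Sym}\,V$. If $Y\subset\p$ is a linear subspace, $K_Y\subset V$ is
the space of linear forms vanishing on $Y$. If $A$ is a vector space, $\p(A)$ is
the space of lines in $A$. Thus $\p=\p(V^\vee)$.

(ii) We write $\tH^i_\ast(\mathscr F)=\bigoplus_l\tH^i(\mathscr F(l))$, and
$\mathscr F_Y$ for the restriction of $\mathscr F$ to $Y$.

(iii) If $X$ is a graded $S$-module and $K\subseteq V$ is a subspace,
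$\tH_p(K;X)_j$ denotes the homology of the Koszul complex
$\ext^\bullet K\otimes X_{j-\bullet}$ at the term $\ext^pK\otimes X_{j-p}$.

(iv) For a homogeneous $\xi\in X$, we put $\ann\xi=\{v\in V\mid v\xi=0\}$. The
\emph{rank} of $\xi$ is $\rk\xi=\dim V\xi=5-\dim\ann\xi$.

\section{Cohomology modules and Koszul homology}\label{S:koszul}

Throughout the paper, $E$ is a stable rank 2 vector bundle on $\p$ with
$c_1=-1$ and $c_2=6$. Thus $E^\vee\simeq E(1)$ and $\tH^0(E)=0$. The modules
$N=\tH^1_\ast(E)$ and $M=\tH^2_\ast(E)$ have finite length. We put
$a_l=\dim N_l$ and $m_l=\dim M_l$.

\begin{lemma}\label{L:pairing}
\emph{(a)} There are perfect pairings
$\langle\ ,\ \rangle:M_l\times M_{-4-l}\to\C$ such that
$\langle\xi,\xi'\rangle=-\langle\xi',\xi\rangle$ and
$\langle f\xi,\xi'\rangle=\langle\xi,f\xi'\rangle$ for $f\in S$. The submodule
generated by a homogeneous element of $M$ is isotropic.

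\emph{(b)} $m_{-2}=4+2a_{-2}$,\quad $m_{-3}=1+a_{-1}+a_{-3}$,\quad
$m_{-4}=a_0+a_{-4}-7$.
\end{lemma}

\begin{proof}
(a) The pairing is the cup product with values in
$\tH^4(\ext^2E\otimes\sco_\p(-4))=\tH^4(\sco_\p(-5))$. It is perfect by Serre
duality. It is skew-symmetric because the cohomological degree is even and
$E\times E\to\ext^2E$ is skew-symmetric. For $f,g\in S$ one has
$\langle f\xi,g\xi\rangle=\langle g\xi,f\xi\rangle=-\langle f\xi,g\xi\rangle$.

(b) By Riemann--Roch, $12\chi(E(l))=(l+2)^4-37(l+2)^2+48$. Hence
$\chi(E(l))=4,\,1,\,-7$ for $l=-2,\,-1,\,0$. One uses, now, the equalities
$\h^i(E(l))=\h^{4-i}(E(-4-l))$.
\end{proof}

\begin{lemma}\label{L:unstable}
Let $\Pi\subset\p$ be any plane with $\tH^0(E_\Pi)\neq0$, and let $k$ be the
largest integer with $\tH^0(E_\Pi(-k))\neq0$. Then
$\h^0(E_\Pi(j))=\h^0(\sco_\Pi(k+j))$ for $j\leq0$. In particular,
$\h^0(E_\Pi(-1))$ is never equal to $2$.
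\end{lemma}

\begin{proof}
There is an exact sequence
$0\to\sco_\Pi(k)\to E_\Pi\to\mathscr I_Z(-1-k)\to0$ with $Z$ finite and
$k\geq0$.
\end{proof}

Let $F\to N$ be a minimal graded free cover of the submodule of $N$ generated by
$N_{\leq-1}$, and let $R\subset F$ be its kernel. The module $F$ is a direct sum
of modules $S(d)$ with $d\geq1$. The map $F\to N$ is the connecting map of an
extension
\begin{equation}\label{E:g}
0\lra E\lra G\lra\widetilde F\lra0 .
\end{equation}
By construction, $\tH^0(G(j))=R_j$ for $j\leq0$, $\tH^1(G(j))=0$ for $j\leq-1$,
and $\tH^2_\ast(G)=M$.

\begin{lemma}\label{L:koszul}
Let $Y\subset\p$ be a linear subspace, $K=K_Y$, and $j\leq0$.
\begin{enumerate}
\item[(a)] If $Y$ is a plane, there is an exact sequence
\[
0\to\tH_1(K;N)_j\to\tH^0(E_Y(j))\to\tH_2(K;M)_j\to(N/KN)_j\to\tH^1(E_Y(j)).
\]
\item[(b)] If $Y$ is a line or a point, there is an injection
$\tH_3(K;M)_j\to\tH_1(K;N)_j$.
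\item[(c)] If $Y$ is a line or a point, there is an injection
$\tH_3(K;M)_j\to(R/KR)_j$. Its image consists of classes of sections of $G(j)$
vanishing on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a vector bundle $\mathscr F$, the Koszul resolution of $\sco_Y$ gives a
spectral sequence
\[
\mathrm E_2^{-p,q}=\tH_p(K;\tH^q_\ast(\mathscr F))_j\Longrightarrow
\tH^{q-p}(\mathscr F_Y(j)).
\]
For $\mathscr F=E$ the row $q=0$ vanishes, and (a) is the exact sequence of the
terms of total degree 0 and of $\mathrm E_2^{0,1}$. If $\dim K\leq4$, no
differential arrives at $\mathrm E^{-3,2}$. This term has total degree $-1$, so
it does not survive. For $\mathscr F=E$ the only differential that can kill it
is $d_2$, which proves (b). For $\mathscr F=G$ one has $\mathrm E_2^{-p,1}=0$ for
$p\geq1$. Hence $d_3$ injects $\mathrm E_2^{-3,2}$ into
$\mathrm E_3^{0,0}=(R/KR)_j$, and its image is annihilated by the edge map to
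$\tH^0(G_Y(j))$. This proves (c).
\end{proof}

The differentials $d_2:\tH_p(K;M)_j\to\tH_{p-2}(K;N)_j$ are defined for every
$K\subseteq V$, including $K=V$, and so is the map in (c). All these maps are
compatible with inclusions $K'\subset K$. Moreover, $d_2$ commutes up to sign
with contraction by an element of $K^\vee$, because contraction anticommutes
with the Koszul differential.

We shall use the following descriptions. If $\dim K=2$ (resp., 3), then
$\tH_2(K;M)_j$ (resp., $\tH_3(K;M)_j$) is the space of elements of $M_{j-2}$
(resp., $M_{j-3}$) killed by $K$. If $\dim K=4$, identify $\ext^3K$ with
$K^\vee$. Then $\tH_3(K;M)_0$ is the quotient of the space of \emph{cycles}
\begin{equation}\label{E:cycles}
\{\varphi\in\Hom(K,M_{-3})\mid v\varphi(v')=v'\varphi(v)\
\text{for all}\ v,v'\in K\}
\end{equation}
by the space of \emph{boundaries} $v\mapsto v\mu$, $\mu\in M_{-4}$.

\section{General hyperplane and plane sections}\label{S:general}

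By Barth \cite{b}, a stable rank 2 bundle with odd $c_1$ on $\p^n$, $n\geq3$,
remains stable on a general hyperplane. Let $h,h'\in V$ be general, let $H$ be
the hyperplane $h=0$, and let $\Pi$ be the plane $h=h'=0$. We put
\[
\overline S=S/(h,h'),\qquad N^H=\tH^1_\ast(E_H),\qquad W=\tH^1_\ast(E_\Pi).
\]
Since $E_H$ and $E_\Pi$ are stable, $h$ is injective on $N_l$ and $h'$ is
injective on $N^H_l$ for $l\leq-1$. By Riemann--Roch, $W_{-2}$, $W_{-1}$, $W_0$
have dimensions 5, 6, 5. Serre duality gives perfect pairings
$W_l\times W_{-2-l}\to\C$, and the one on $W_{-1}$ is symmetric.

\begin{lemma}\label{L:plane}
Let $x\in\overline S_1$ be general.
\begin{enumerate}
\item[(a)] $x^2$ is injective on $W_l$ for $l\leq-2$, and $x$ is injective on
every isotropic subspace of $W_{-1}$.
\item[(b)] If $0\neq A\subseteq W_l$ and $l\leq-2$, then
$\dim\overline S_1A>\dim A$.
\end{enumerate}
\end{lemma}

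\begin{proof}
(a) By Hulek \cite{hul}, the jumping lines of the second kind of a stable rank 2
bundle with $c_1=-1$ on $\p^2$ form a curve. This means that $E_\Pi$ has no
non-zero section on the double line $x^2=0$, and the first assertion follows. In
particular, $x^2:W_{-2}\to W_0$ is bijective. Therefore $W_{-1}$ is the
orthogonal direct sum of $xW_{-2}$ and of the 1-dimensional kernel of $x$. That
kernel is consequently not isotropic.

(b) Otherwise $\overline S_1A=xA$. The operators $x^{-1}y$ on $A$, for
$y\in\overline S_1$, commute because $x^2$ is injective on $A$. A common
eigenvector is a non-zero element of $W_l$ killed by two independent linear
forms. The Koszul complex of these two forms shows that then
$\tH^0(E_\Pi(l+2))\neq0$, which contradicts stability.
\end{proof}

Let $U^H\simeq N^H/h'N^H$ be the image of $N^H$ in $W$. The connecting map
$W_l\to\tH^2(E_H(l-1))$ is Serre dual to the restriction map
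$N^H_{-2-l}\to W_{-2-l}$. Hence
\begin{equation}\label{E:perp}
U^H_l=(U^H_{-2-l})^\perp\quad\text{for all } l .
\end{equation}
In particular, $U^H_{-1}$ is isotropic of dimension 3. By
Lemma~\ref{L:plane}(b), a graded submodule $A\subset W$ with $\dim A_{-1}\leq3$
vanishes in degrees $\leq-4$, and if $A_{-2}\neq0$ then
\begin{equation}\label{E:list}
(\dim A_{-3},\dim A_{-2},\dim A_{-1})\in\{(0,1,2),(0,1,3),(0,2,3),(1,2,3)\}.
\end{equation}

We recall the Socle Lemma \cite[Cor.~3.11]{hu}. \emph{Let $X$ be a finitely
generated graded module over a polynomial ring in characteristic $0$, and let
$h$ be a general linear form. If $h$ kills a non-zero element of $X$ of degree
$d$, then $X/hX$ has a non-zero socle element of degree $\leq d$.}

\begin{prop}\label{P:injective}
A general $h\in V$ is injective on $M_l$ for $l\leq-4$. If $N_{-2}\neq0$, it is
also injective on $M_{-3}$. If $N_{-2}=0$, its kernel on $M_{-3}$ has dimension
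at most $1$, and $a_{-1}\leq4$.
\end{prop}

\begin{proof}
Let $Z\subset M$ be the kernel of $h$. There are exact sequences
\begin{equation}\label{E:z}
N_{l-1}\overset{h}{\lra}N_l\lra N^H_l\lra Z_{l-1}\lra0 .
\end{equation}
Assume, firstly, that $Z_{\leq-3}=0$. If $N_{-2}=0$ then $N^H_{-2}=0$, so
$a_{-1}\leq\dim N^H_{-1}=3$, and we are done.

Assume, now, that the initial degree $d$ of $Z$ is $\leq-3$. By the Socle Lemma,
$M/hM$ has a non-zero socle element of some degree $c\leq d$. By
Lemma~\ref{L:pairing}(a), $Z$ is dual to $M/hM$, so it has a minimal generator
of degree $-4-c$. Therefore $N^H$ and $U^H$ have a minimal generator of degree
$-3-c$. By \eqref{E:perp}, there exists $\beta\in W_{c+1}\setminus U^H$ with
$\overline S_1\beta\subset U^H$. The submodule $U^H+\C\beta$ has dimension 3 in
degree $-1$, hence $c=-3$ or $c=-4$.

\step{Case 1.}$c=-3$.

\gap
Then $d=-3$, so $N^H_{-2}\neq0$, and $U^H_{-2}\neq0$ by Lemma~\ref{L:plane}(b).
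Applying \eqref{E:list} to $U^H+\C\beta$ and to $U^H$, one gets
$\dim U^H_{-2}=1$ and $U^H_{\leq-3}=0$. Thus $N^H_{\leq-3}=0$,
$\dim N^H_{-2}=1$ and $\dim N^H_{-1}=4$. It follows from \eqref{E:z} that
$\dim Z_{-3}=1$ and that $N_l=hN_{l-1}$ for $l\leq-2$. Hence $N_{-2}=0$ and
$a_{-1}\leq4$, as asserted.

\step{Case 2.}$c=-4$.

\gap
We show that this case \emph{cannot occur}. Keep $H$ fixed and let $h'$ vary in
$V'=V/\C h$. By \eqref{E:list}, $U^H_{-3}=0$, the space
$U^H_{-2}=\overline S_1\beta$ has dimension 2, and
$U^H_{-1}=\overline S_1U^H_{-2}$. Hence $\dim N^H_{-2}=2$ and the map
$V'\otimes N^H_{-2}\to N^H_{-1}$ is a surjection onto a space of dimension 5.
Its kernel $R'$ has dimension 3.

The element $\beta$ is killed by a non-zero linear form on $\Pi$, and this form
kills $U^H_{-2}$ too. So, for general $h'$, there exist
$x\in V'\setminus\C h'$ and an endomorphism $\phi$ of $N^H_{-2}$ such that
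\[
x\otimes\gamma-h'\otimes\phi(\gamma)\in R'\quad\text{for all }
\gamma\in N^H_{-2}.
\]
These tensors form a line in the plane $\p(R')$. If $\phi$ is not a scalar, this
line is contracted to the point $\C x+\C h'$ by the rational map
$\p(R')\dashrightarrow\mathrm{Gr}(2,V')$ which sends a tensor of rank 2 to its
span in $V'$. The points having a fibre of positive dimension form a set of
dimension $\leq1$. The corresponding lines of $\p(V')\simeq\p^3$ cover at most a
surface, so they miss a general $h'$.

Hence $\phi$ is a scalar $\lambda$, and $x-\lambda h'$ kills $N^H_{-2}$. For the
plane $\Pi_0\subset H$ defined by $x-\lambda h'$ one gets
$\h^0(E_{\Pi_0}(-1))=2$. This \emph{contradicts} Lemma~\ref{L:unstable}.
\end{proof}

Let $U\subseteq U^H$ be the image of $N$ in $W$, and put $u_l=\dim U_l$. Let
$\overline R$ be the kernel of $\overline F:=F/(h,h')F\to W$.

\begin{lemma}\label{L:relations}
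\emph{(a)} The map $R/(h,h')R\to\overline R$ is injective in degrees $\leq0$.

\emph{(b)} $u_{-1}\leq3$ and $\dim\overline S_1U_{-1}\geq u_{-1}$.

\emph{(c)} For $j\leq0$, the kernel of $(N/(h,h')N)_j\to U_j$ is isomorphic to
the space of elements of $M_{j-2}$ killed by $h$ and $h'$. If this kernel is
zero for all $j\leq-1$, then the map in \emph{(a)} is bijective in degrees
$\leq-1$, and $u_j=a_j-2a_{j-1}+a_{j-2}$ for $j\leq-1$.
\end{lemma}

\begin{proof}
Since $\tH^0(E_\Pi)=0$, Lemma~\ref{L:koszul}(a) gives $\tH_1(K_\Pi;N)_j=0$ for
$j\leq0$. This proves (a), because $F/R$ is a submodule of $N$ which coincides
with $N$ in degrees $\leq-1$. Assertion (b) follows from
Lemma~\ref{L:plane}(a), since $U_{-1}$ is isotropic. The first part of (c) is
again Lemma~\ref{L:koszul}(a). For the second part, notice that in degrees
$\leq-1$ the forms $h,h'$ are a regular sequence on $N$, with quotient $U$.
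\end{proof}

\section{The case $\tH^1(E(-2))\neq0$}\label{S:nonzero}

\begin{prop}\label{P:nonzero}
One has $N_{-2}=0$.
\end{prop}

\begin{proof}
Assume the contrary. By Prop.~\ref{P:injective}, $h$ is injective on
$M_{\leq-3}$, so all of Lemma~\ref{L:relations}(c) applies. The triple
$u=(u_{-3},u_{-2},u_{-1})$ is one of those in \eqref{E:list}. Let $\nu$ be the
number of minimal generators of $R$ of degree $\leq0$.

\step{Claim 1.}\emph{The invariants are as in the following table}:
\[
\begin{array}{c|c|c|c}
u&(a_{-3},a_{-2},a_{-1})&(m_{-3},m_{-2})&\nu\\ \hline
(0,1,2)&(0,1,4)&(5,6)&\leq2\\
(0,1,3)&(0,1,5)&(6,6)&\leq4\\
(0,2,3)&(0,2,7)&(8,8)&\leq4\\
(1,2,3)&(1,4,10)&(12,12)&\leq2
\end{array}
\]

\gap
\emph{Indeed}, the two middle columns come from Lemma~\ref{L:relations}(c) and
Lemma~\ref{L:pairing}(b). By Lemma~\ref{L:relations}, $\nu$ is at most the
number of minimal relations of degree $\leq0$ of the $\overline S$-module
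generated by $U_{\leq-1}$. This module has dimension $\geq u_{-1}$ in degree 0.
We count its relations, using Lemma~\ref{L:plane}(b).

If $u=(0,1,2)$, the module is cyclic with one linear relation, and it has at
most $3-2$ further relations in degree 0. If $u=(1,2,3)$, it is cyclic with one
linear relation, and it has at most $4-3$ further relations in degree 0.

If $u=(0,1,3)$, there are two possibilities. Either the module is cyclic, with
at most $6-3$ relations. Or it has a second generator in degree $-1$, one
relation in degree $-1$, and at most $6-3$ relations in degree 0.

If $u=(0,2,3)$, the module has two generators in degree $-2$ and three linear
relations. Let $Q$ be the module defined by these relations alone, and let
$x\in\overline S_1$ be general. Then $(Q/xQ)_{-1}$ has dimension 1. Choose
$\gamma\in Q_{-2}$ and a basis $x,y,z$ of $\overline S_1$ such that $y\gamma$
spans this space and $z\gamma\in xQ$. Then $y^2\gamma$ spans $(Q/xQ)_0$, hence
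$\dim Q_0\leq4$. So there is at most one further relation in degree 0, and the
claim is proven.

\gap
If $\dim K=4$, then $R/KR$ is a module over a polynomial ring in one variable.
Lemma~\ref{L:koszul}(c) therefore gives
\begin{equation}\label{E:nu}
\dim\tH_3(K;M)_0\leq\nu\quad\text{for every $K\subset V$ of dimension 4.}
\end{equation}

\step{Case 1.}$m_{-3}=m_{-2}$.

\gap
The map $h:M_{-3}\to M_{-2}$ is bijective, and so is its transpose
$h:M_{-2}\to M_{-1}$. Hence the operators $A_v=h^{-1}v$, $v\in V$, on
$X:=M_{-3}$ commute. Choose a common eigenvector, and let $K$ be the space of
those $v$ for which its eigenvalue is 0. Since $A_h$ is the identity,
$\dim K=4$. We regard $X$ as a module over $T=\mathrm{Sym}\,K$, and we denote by
$X_0\neq0$ its component supported at the origin.

The form $\langle h\xi,h\xi'\rangle$ on $X$ is alternating and nondegenerate,
and the $A_v$ are self-adjoint for it. It follows that $X_0$ is self-dual and
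that its cyclic submodules are isotropic. So $X_0$ needs $s\geq2$ generators. A
presentation matrix of size $s\times t$ has maximal minors of height at most
$t-s+1$ (see \cite{en}), and $X_0$ has finite length. Hence $X_0$ has
$t\geq s+3\geq5$ minimal relations. By self-duality,
$\dim\mathrm{Ext}^1_T(\C,X)\geq5$.

Now, the cycles \eqref{E:cycles} are exactly the Koszul 1-cocycles of the
$T$-module $X$. Each boundary $v\mapsto v\mu=A_v(h\mu)$ is a coboundary. Thus
$\tH_3(K;M)_0$ surjects onto $\mathrm{Ext}^1_T(\C,X)$, and this
\emph{contradicts} \eqref{E:nu}.

\step{Case 2.}$u=(0,1,2)$.

\gap
Here $F=S(2)$, $R_{-2}=0$, and $R_{-1}$ is spanned by one section $\sigma$ of
$G(-1)$. Since $\nu\leq2$, one has $a_0\geq15-5-1=9$. Hence $m_{-4}\geq2$, by
Lemma~\ref{L:pairing}(b).

\step{Claim 2.}\emph{The elements of rank $\leq2$ of $M_{-4}$ lie in a finite
union of $1$-dimensional subspaces.}

\gap
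\emph{Indeed}, let $H_0$ be the hyperplane defined by the image of $\sigma$ in
$\tH^0(\sco_\p(1))$. The zero locus of $\sigma$ lies in $H_0$. On $H_0$,
$\sigma$ is a section of $E_{H_0}(-1)$, and this section is non-zero because
$R_{-2}=0$. Since $N_{-3}=0$, one has $\tH^0(E_{H_0}(-2))=0$. So the zero locus
has dimension $\leq1$ and contains finitely many lines. An element of rank
$\leq2$ is killed by $K_L$ for some line $L$. By Lemma~\ref{L:koszul}(c) with
$j=-1$, the elements of $M_{-4}$ killed by $K_L$ form a space of dimension
$\leq1$, which is zero unless $\sigma$ vanishes on $L$.

\step{Claim 3.}\emph{$M_{-3}$ contains an element of rank $1$.}

\gap
\emph{Indeed}, by Claim 2 there exists $\mu\in M_{-4}$ with $\rk\mu\geq3$. The
space $S_2\mu$ is isotropic in the 6-dimensional space $M_{-2}$, and $h$ is
injective on $M_{-3}$. Hence $\dim V\mu=\dim S_2\mu=3$. The map
$h:M_{-2}\to M_{-1}$ is surjective, so its kernel has dimension 1, and
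$\dim S_3\mu\geq2$. Up to a shift, $S\mu\simeq\C[x,y,z]/J$, where $J_2$ has a
basis of three conics $q_1,q_2,q_3$ and $\dim J_3\leq8$. There is therefore a
non-trivial linear syzygy $\sum\ell_iq_i=0$.

We assert that $J_2$ contains two independent conics with a common linear
factor. This is clear if the $\ell_i$ are linearly dependent. Otherwise, the
$q_i$ are the minors of a $2\times3$ matrix of linear forms with first row
$(\ell_1,\ell_2,\ell_3)$. After subtracting a suitable multiple of the first row
from the second, the entries of the second row become dependent. Column
operations then turn one of them into 0, and two of the minors have a common
factor.

If $\ell$ is the common factor, then $\ell\mu\neq0$ has rank $\leq1$. Its rank
is 1, since $h$ does not kill it.

\gap
Let $\xi\in M_{-3}$ have rank 1, and put $K=\ann\xi$. The 4-dimensional space
$\Hom(K,\C\xi)$ consists of cycles. The boundaries in it come from the vector
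space $\{\mu\in M_{-4}\mid K\mu\subseteq\C\xi\}$. All the elements of that space
have rank $\leq2$, so it has dimension $\leq1$ by Claim 2. Thus
$\dim\tH_3(K;M)_0\geq3$, which \emph{contradicts} \eqref{E:nu}.
\end{proof}

\section{The case $\tH^1(E(-2))=0$}\label{S:zero}

We now know that $N_l=0$ for $l\leq-2$. Put $a=a_{-1}$, $m=m_{-3}$ and
$b=m_{-4}$. By Lemma~\ref{L:pairing}(b) and Prop.~\ref{P:injective},
\[
m_{-2}=4,\qquad m=a+1,\qquad a\leq4 .
\]
In \eqref{E:g} one has $\widetilde F=N_{-1}\otimes\sco_\p(1)$. Moreover,
$R_{-1}=0$ and
\[
\tH^0(G)=R_0=\Ker(V\otimes N_{-1}\to N_0),\qquad
\tH_1(K;N)_0=R_0\cap(K\otimes N_{-1}).
\]
Put $r=\dim R_0$. Lemma~\ref{L:relations}(a),(b) gives $r\leq3a-u_{-1}$. For a
point $p$, let $\Gamma_p\subseteq\tH^0(G)$ be the space of sections vanishing at
$p$, and put $t(p)=\dim\tH_3(K_p;M)_0$. By Lemma~\ref{L:koszul}(c),
\begin{equation}\label{E:t}
t(p)\leq\dim\Gamma_p\leq r .
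\end{equation}
Isotropy, and Lemma~\ref{L:koszul}(b) with $j=-1$, show respectively that
\begin{equation}\label{E:ranks}
\rk\xi\leq2\ \text{ for }\xi\in M_{-3},\qquad
\rk\mu\geq3\ \text{ for }0\neq\mu\in M_{-4}.
\end{equation}
In particular, a non-zero element of $M_{-3}$ is killed by $K_L$ for some line
$L$. So $r\geq1$ by Lemma~\ref{L:koszul}(b), and $a\geq1$.

\begin{lemma}\label{L:socle}
No non-zero element of $M_{-3}$ is killed by $V$. Consequently,
$u_{-1}=a\leq3$ and $r\leq2a$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:relations}(c) and Prop.~\ref{P:injective}, $u_{-1}\geq a-1$.
Hence $r\leq2a+1\leq9$. Assume that $\xi\neq0$ and $V\xi=0$. The maps
$\omega\mapsto d_2(\omega\otimes\xi)$, taken for $K=V$, define
\[
\theta:\ext^2V\lra N_{-1},\qquad\delta:\ext^3V\lra R_0\subset V\otimes N_{-1}.
\]
Since $d_2$ commutes with contractions, $\delta(\omega)=0$ if and only if
$\theta$ kills all the contractions of $\omega$. By Lemma~\ref{L:koszul}(b),
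$\Ker\delta$ contains no non-zero decomposable element.

As $\dim\ext^3V=10>r$, the kernel of $\delta$ contains a non-decomposable
element. In a suitable basis of $V$, this element is
$v_0\wedge(v_1\wedge v_2+v_3\wedge v_4)$. Then $\theta$ kills $v_0\wedge V$, so
it factors through the 6-dimensional space $\ext^2(V/\C v_0)$. Its kernel there
has dimension $\geq2$, because $a\leq4$, and so it contains a decomposable
element $x\wedge y\neq0$. But then $\delta(v_0\wedge x\wedge y)=0$, a
\emph{contradiction}.

The kernel of $h$ on $M_{-3}$ has dimension $\leq1$. By what we have just
proven, a general $h'$ is injective on it. Lemma~\ref{L:relations} gives, now,
$u_{-1}=a\leq3$ and $r\leq2a$.
\end{proof}

\begin{lemma}\label{L:b}
\emph{(a)} A linear form which kills $M_{-3}$ also kills $M_{-4}$.

\emph{(b)} If $m=2$ then $b=0$.

\emph{(c)} If $m=3$ and $b\neq0$, then $b=1$ and $M_{-3}$ is killed by two
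independent linear forms.
\end{lemma}

\begin{proof}
Assertion (a) follows from Lemma~\ref{L:socle}, and (b) from \eqref{E:ranks}.
For (c), take $0\neq\mu\in M_{-4}$. Then $V\mu=M_{-3}$ and $\ann\mu=K_Y$ for a
plane $Y$. So $K_Y$ kills $M_{-3}$ and $M_{-4}$. Lemma~\ref{L:koszul}(a) gives
$\h^0(E_Y(-2))=b$ and $\h^0(E_Y(-1))\leq3$. Hence $b\leq1$, by
Lemma~\ref{L:unstable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By \eqref{E:ranks} and Lemma~\ref{L:socle}, $M_{-3}$ is a linear subspace of
$\Hom(V,M_{-2})$, of dimension $m\in\{2,3,4\}$, consisting of maps of rank
$\leq2$. Such spaces were classified by Atkinson \cite{at}; see also Eisenbud
and Harris \cite[Thm.~1.1]{eh}. The classification says that one of the
following holds:
\begin{enumerate}
\item[(1)] up to zero rows and columns and changes of bases, $M_{-3}$ is the
space of all skew-symmetric $3\times3$ matrices;
\item[(2)] $K_LM_{-3}=0$ for some line $L$;
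\item[(3)] $K_pM_{-3}\subseteq\C w$ for some point $p$ and some $w\in M_{-2}$;
\item[(4)] $VM_{-3}\subseteq D$ for some 2-dimensional subspace
$D\subset M_{-2}$.
\end{enumerate}
We exclude these possibilities in turn.

\step{Case 1.}\emph{$M_{-3}$ is the space of skew-symmetric matrices.}

\gap
Then $VM_{-3}$ has dimension 3, and each of its 2-dimensional subspaces has the
form $V\xi$, hence is isotropic. So $VM_{-3}$ is isotropic, which is impossible
because $m_{-2}=4$.

\step{Case 2.}$K_LM_{-3}=0$.

\gap
By Lemma~\ref{L:b}(a) and \eqref{E:ranks}, $b=0$. Lemma~\ref{L:koszul}(a) and
Lemma~\ref{L:unstable} then give $\tH^0(E_Y(-2))=0$ and $\h^0(E_Y(-1))\leq1$ for
every plane $Y$. Consider the map
\[
d_2:\ext^2K_L\otimes M_{-3}=\tH_2(K_L;M)_{-1}\lra N_{-1}.
\]
Every non-zero element of $\ext^2K_L$ has the form $x\wedge y$. The map
$M_{-3}\to N_{-1}$ that it induces has kernel $\tH^0(E_Y(-1))$, where $Y$ is the
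plane $x=y=0$. Hence this map is surjective. We have obtained an
$a\times(a+1)$ matrix of linear forms on $\p^2$, with $a\geq1$, which has rank
$a$ everywhere. This is impossible, since such a matrix drops rank in
codimension $\leq2$.

\step{Case 3.}$K_pM_{-3}\subseteq\C w$.

\gap
We may assume $w\neq0$. A map $\varphi:K_p\to M_{-3}$ is a cycle if and only if
the bilinear form $(v,v')\mapsto v\varphi(v')\in\C w$ is symmetric. If $e$ is
the rank of $M_{-3}\to K_p^\vee$, the cycles form a space of dimension
$4(m-e)+\binom{e+1}{2}$. This is at least $\binom{m+1}{2}$, because
$e\leq m\leq4$. So \eqref{E:t} and Lemma~\ref{L:socle} give
\[
\textstyle\binom{m+1}{2}-b\leq2m-2 .
\]
For $m=2,\,3,\,4$ this means $b\geq1,\,2,\,4$, respectively. The first two
inequalities contradict Lemma~\ref{L:b}.

For $m=4$, put $M'=\{\xi\in M_{-3}\mid V\xi\subseteq\C w\}$. By
Prop.~\ref{P:injective}, $\dim M'\leq2$. One has $K_pM_{-4}\subseteq M'$, and
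$\dim K_p\mu\geq2$ for $0\neq\mu\in M_{-4}$, by \eqref{E:ranks}. Hence $M_{-4}$
is a linear space of $2\times4$ matrices whose non-zero members have rank 2. The
matrices of rank $\leq1$ have codimension 3, so $b\leq3$, a
\emph{contradiction}.

\step{Case 4.}$VM_{-3}\subseteq D$.

\gap
By Prop.~\ref{P:injective}, $m\leq3$. Consider the rational map
\[
f:\p(M_{-3})\times\p(D^\vee)\dashrightarrow\p,\qquad
(\xi,\lambda)\longmapsto(v\mapsto\lambda(v\xi)).
\]
It is given by sections of $\sco(1,1)$, and its base points correspond to the
elements $\xi$ of rank 1. If $\rk\xi=2$, then $f$ maps
$\{\xi\}\times\p(D^\vee)$ isomorphically onto the line $L_\xi$ defined by
$\ann\xi$. By Lemma~\ref{L:koszul}(c), the space $\ext^3\ann\xi\otimes\C\xi$
gives a non-zero section $\rho_\xi$ of $G$, defined up to a scalar, which
vanishes on $L_\xi$.

We say that $\xi\neq0$ is \emph{incident} to a point $p$ if $\rk\xi=1$, or if
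$\rk\xi=2$ and $p\in L_\xi$. In both situations, $K_p\cap\ann\xi$ contains a
3-dimensional subspace $K$, and $\ext^3K\otimes\xi$ consists of cycles. When
$b=0$ there are no boundaries. Therefore:
\begin{equation}\label{E:incident}
\begin{minipage}{0.85\textwidth}
if $b=0$ and two non-proportional elements of $M_{-3}$ are incident to $p$, then
$t(p)\geq2$.
\end{minipage}
\end{equation}

\step{Subcase 4.1.}$m=2$.

\gap
Here $a=1$, $b=0$ and $r\leq2$. An element $\xi$ of rank 1 would give
$t(p)\geq4$ at the point $p$ defined by $\ann\xi$. So $f$ is a morphism. It is
either a double cover of a plane or an embedding onto a smooth quadric surface.

A non-zero section $\rho$ of $G$ maps to a linear form, which defines a
hyperplane $H_\rho$ containing the zeros of $\rho$. Non-proportional sections
give distinct hyperplanes. The restriction of $\rho$ to $H_\rho$ is a section of
$E_{H_\rho}$, and it is non-zero because $R_{-1}=0$. Since $N_{-2}=0$, one has
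$\tH^0(E_{H_\rho}(-1))=0$. Hence $\rho$ cannot vanish on a plane.

If $f$ is a double cover of a plane, then \eqref{E:incident} and \eqref{E:t}
show that all the sections of $G$ vanish on this plane, a \emph{contradiction}.

So $f$ is an embedding. The spaces $\ann\xi$ form a bundle $\mathscr K$ on
$\p(M_{-3})\simeq\p^1$, with an exact sequence
\[
0\lra\mathscr K\lra V\otimes\sco\lra D\otimes\sco(1)\lra0 .
\]
The assignment $\xi\mapsto\rho_\xi$ is therefore given by a nowhere vanishing
map $\ext^3\mathscr K\otimes\sco(-1)\simeq\sco(-3)\to\tH^0(G)\otimes\sco$. Hence
$r=2$, and we obtain a morphism $\p^1\to\p(\tH^0(G))$ of degree 3. A general
section $\rho$ thus vanishes on three skew lines of the quadric, so $H_\rho$ is
the hyperplane spanned by the quadric. This \emph{contradicts} the fact that
$H_\rho$ varies with $\rho$.

\step{Subcase 4.2.}$m=3$.

\gap
Here $a=2$ and $r\leq4$.

\step{Claim 1.}\emph{$M_{-3}$ is not killed by two independent linear forms, and
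$b=0$.}

\gap
\emph{Indeed}, assume that $x$ and $y$ kill $M_{-3}$. Then $M_{-3}$ is a
3-dimensional space of $2\times3$ matrices, so it contains an element $\xi_0$ of
rank 1. Let $x,y,v_1,v_2$ be a basis of $\ann\xi_0=K_p$. A map $\varphi$ is a
cycle as soon as
\[
\varphi(x),\,\varphi(y)\in\C\xi_0\quad\text{and}\quad
v_1\varphi(v_2)=v_2\varphi(v_1)\ \text{in}\ D .
\]
These maps form a space of dimension $\geq2+6-2=6$. Since $b\leq1$, one gets
$t(p)\geq5>r$, a contradiction. Lemma~\ref{L:b}(c) now gives $b=0$.

\step{Claim 2.}\emph{There is a closed set $B\subset\p$ of dimension $\leq2$
such that $\dim\Gamma_p\leq1$ for $p\notin B$. Moreover, one of the following
holds}:
\begin{enumerate}
\item[($\alpha$)] \emph{$\Gamma_p=0$ outside the union of $B$ and of a
hyperplane};
\item[($\beta$)] \emph{there is a linear map $\pi:V^\vee\to\tH^0(G)$, with
$\dim\Ker\pi\leq2$, such that $\Gamma_p=\C\pi(p)\neq0$ for $p\notin B$.}
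\end{enumerate}

\gap
\emph{Indeed}, we notice firstly that every subsheaf $G'\subseteq G$ has
$c_1(G')\leq1$. If $G'\cap E\neq0$, this follows from the stability of $E$. If
$G'\cap E=0$ and $c_1(G')\geq2$, then $G'\to2\sco_\p(1)$ is an isomorphism
outside codimension 2. The extension \eqref{E:g} would then split, which it does
not.

Secondly, no non-zero section of $G$ vanishes on a general line $h=h'=x=0$. Such
a section would be a relation $h\eta_1+h'\eta_2+x\eta_3=0$ with
$\eta_i\in N_{-1}\simeq U_{-1}$. Lemma~\ref{L:plane}(a) gives $\eta_3=0$, and
then Lemma~\ref{L:relations}(a) gives $\eta_1=\eta_2=0$.

Let $\mathscr T$ be the kernel and $\mathscr J$ the image of the evaluation map
$\tH^0(G)\otimes\sco_\p\to G$, and let $G'$ be the saturation of $\mathscr J$ in
$G$. Outside a closed set $B$ of dimension $\leq2$, the sheaves $\mathscr J$ and
$G/G'$ are locally free. There, $\mathscr J\to G'$ is a map of bundles of equal
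rank. Its determinant is a non-zero form of degree
\[
c_1(G')+c_1(\mathscr T)\leq1+c_1(\mathscr T).
\]
The restriction of $\mathscr T$ to a general line has no sections, so
$c_1(\mathscr T)\leq-\rk\mathscr T$. There are two possibilities.

If $\mathscr T=0$, the determinant has degree $\leq1$. The evaluation map then
has corank $\leq1$ outside $B$, and ($\alpha$) holds.

Otherwise $\mathscr T\simeq\sco_\p(-1)$ and the determinant is constant. The
inclusion of $\mathscr T$ defines $\pi$, and $\Gamma_p=\C\pi(p)$ for $p\notin B$.
The section $\pi(p)$ vanishes on the linear span of $p$ and $\p(\Ker\pi)$. This
span has dimension $\leq2$, because $\tH^0(G(-1))=0$. Hence $\dim\Ker\pi\leq2$,
and the claim is proven.

\gap
By Claim 2, \eqref{E:t} and \eqref{E:incident}, at most one element of
$\p(M_{-3})$ is incident to a given point $p\notin B$. In particular,
$\p(M_{-3})$ contains at most one element of rank 1. So, for general $\lambda$,
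$f$ maps $\p(M_{-3})\times\{\lambda\}$ isomorphically onto a plane. By Claim 1,
these planes are not all equal. Hence the closure $\Sigma$ of the image of $f$
is a hypersurface.

A general point of $\Sigma$ lies outside $B$, on a line $L_\xi$ with
$\rk\xi=2$, and no other element is incident to it. It follows that there is no
element of rank 1 and that $f$ is birational onto $\Sigma$. Thus $f$ is a finite
morphism $\p^2\times\p^1\to\p$, and $\deg\Sigma=c_1(\sco(1,1))^3=3$.

Since $\Gamma_p\neq0$ along $\Sigma$, alternative ($\alpha$) is excluded, so
($\beta$) holds. For general $\xi$ one has $L_\xi\not\subset B$, and $\pi(p)$ is
proportional to $\rho_\xi$ for all $p\in L_\xi\setminus B$. Hence $L_\xi$ meets
$\p(\Ker\pi)$, and $f^{-1}(\p(\Ker\pi))$ has dimension $\geq2$. But $f$ is finite
and $\p(\Ker\pi)$ has dimension $\leq1$. This last \emph{contradiction} shows
that $E$ does not exist.
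\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
After normalization, the only admissible Chern classes with $4c_2-c_1^2\leq31$
are $(0,3)$, $(-1,4)$ and $(-1,6)$. The first pair is excluded by \cite{be} and
the third by Theorem~\ref{T:main}. For the second pair, one applies \cite{d}.
\end{proof}

\end{document}
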